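# A singular part in the limiting persistence diagram of a noisy Vietoris–Rips filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vietoris–Rips filtration of a homogeneous Poisson point process on $\mathbf R^N$ whose pairwise distances are observed with independent errors. When the dimension and the intensity are large but fixed, we prove that the limiting persistence diagram in degree one gives positive mass to a strictly decreasing curve. We also prove that the centered persistent Betti numbers have no continuous limit field. Both results come from a first-order phase transition for homology in the thermodynamic regime.

## 1. Introduction

### 1.1. Background

The persistence diagram of a stationary point process in a large window, divided by the volume, converges to a deterministic measure. This measure is the null model against which diagrams of disordered data are compared. It is therefore important to know whether it has a density, and whether the fluctuations around it form a continuous Gaussian field.

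Random complexes without geometry suggest an obstruction. In the Linial–Meshulam complex, the fraction of simplices with null-homologous boundary jumps at a critical density [14]. It is not clear that such a jump can survive in Euclidean space. The randomness of the points acts as quenched disorder, and disorder can round off a first-order transition by breaking space into domains of the two phases [1, 11]. We show that the jump survives for Vietoris–Rips complexes with noisy distances, and that the persistence diagram records it.

### 1.2. Prior work

Our starting point is the following theorem of Hiraoka, Shirai and Trinh. It concerns a class of finite-range filtrations which includes the Čech and Rips filtrations.

**Theorem 1.1** ([10, Theorems 1.5 and 1.12]). *For a homogeneous Poisson process in a cube of side $L$, the $q$th persistence diagram divided by $L^N$ converges vaguely, in mean and almost surely, to a Radon measure $\nu_q$. Each persistent Betti number, centered and divided by $L^{N/2}$, converges to a normal law.*

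In [10, Section 6] they ask about absolute continuity and singularity of $\nu_q$, and they expect a Gaussian field as the limit of the scaled diagram. The subsequent results that we know of point towards regularity. Expected diagrams of finite samples have densities [7]. Central limit theorems hold jointly at finitely many parameters [13] and for general chain complexes [16]. Functional versions hold on cylinders [12] and for features of bounded size [2].

Independent randomness on the edges is treated in [5], which gives limit theorems for Betti numbers of random connection models, and in [17], which studies Rips complexes on distorted distances. Without geometry, limiting diagrams are computed in [15] and [9] by local weak convergence to a tree. In the thermodynamic regime the complex does not converge to a tree, and an approximation with a small fixed error cannot tell a jump from a steep continuous change.

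### 1.3. Main results

Let $\Phi$ be a Poisson process of intensity $\lambda$ on $\mathbf R^N$. Give each pair of points an independent error $\xi_{xy}$, uniform on $[0,1]$, and set
$$\kappa(\{x,y\})=\|x-y\|+\xi_{xy}.$$
Let $K(t)$ be the clique complex of the graph $\{\kappa\le t\}$. Other error amplitudes reduce to this one by scaling. Homology has rational coefficients.

Write $\beta_L^{r,s}$ for the first persistent Betti number of the points in a cube of side $L$, and $\nu$ for the limiting diagram in degree one. The proof in [10] that $\nu$ exists uses only the finite range and a boundary estimate, and applies unchanged.

**Theorem 1.2.** *There is $N_0$ such that the following holds for all $N\ge N_0$ and $\lambda\ge\lambda_0(N)$. There are an interval $I\subset(0,1)$, a strictly decreasing function $s_*\colon I\to(0,1)$ with $s_*(r)>r$, and $c>0$ such that*
$$\nu\big(\{(r,s_*(r)):r\in I'\}\big)\ge c\,|I'|\qquad\text{for every interval }I'\subset I.$$
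*In particular, $\nu$ is not absolutely continuous.*

Put $X_L(r,s)=L^{-N/2}(\beta_L^{r,s}-\mathbb E\beta_L^{r,s})$.

**Theorem 1.3.** *In the setting of Theorem 1.2, there is $c>0$ such that, for $r\in I$ and all $s<s_*(r)<s'$ close to $s_*(r)$,*
$$\liminf_{L\to\infty}\mathbb P\big(|X_L(r,s')-X_L(r,s)|>c\big)\ge c.$$
*Hence no subsequence of $X_L$ converges, even in finite-dimensional distributions, to a field that is continuous in probability.*

**Remark 1.4.** The errors are essential to our proof, and at the scale of the transition they exceed the typical distance between nearest points. The questions of [10] for the noiseless Euclidean filtrations are not settled here. Large $N$ is used only in Section 3. The argument of Section 4 needs only $N\ge3$.

The proof has two parts. First, a tree approximation shows that almost every unit cell is in one of two phases. The rank computation there follows [3, 14]. Second, we exclude mixtures of the phases at every larger scale. This part rests on the Imry–Ma comparison of surface cost with random gain [11], made rigorous for the random field Ising model in [4, 8]. Those proofs use the spin-flip symmetry, which is absent here. We replace it by an amplification step: superposing independent copies of a mixture produces a mixture on a finer scale.

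Section 2 relates the diagram to a problem in linear algebra. Sections 3 and 4 contain the two parts of the proof. Theorems 1.2 and 1.3 are deduced in Section 5, and Section 6 lists open problems.

## 2. Geometric model and persistent homology

### 2.1. Frozen edges

Consider a simplicial complex in which some edges are declared *pinned*. Let $\mathcal R\subset C_1$ be spanned by the boundaries of triangles and the pinned edges. An edge is *frozen* if it belongs to $\mathcal R$. For a finite complex put $H=\dim C_1/\mathcal R$.

Let $r\le s<1$ and $\|z\|\le r$. Add the points $0,z$ to $\Phi$, declare $\{0,z\}$ an edge of $K(s)$, and pin all other edges with $\kappa\le r$. Let $\varphi(r,s;z)$ be the probability that $\{0,z\}$ is frozen. It is nondecreasing in $r$ and in $s$.

**Lemma 2.1.** *Horizontal lines at heights below $1$ are $\nu$-null. For $r_1<r_2<s<s'<1$,*
$$\nu\big((r_1,r_2]\times(s,s']\big)=\frac{\lambda^2}2\int_{r_1}^{r_2}\!\!\int_{\|z\|\le r}\big(\varphi(r,s';z)-\varphi(r,s;z)\big)\,dz\,dr.\tag{2.1}$$

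*Proof.* In the cube, let $\operatorname{rk}_L(r,s)$ be the rank of the edges of $K(r)$ in $C_1(K(s))/B_1(K(s))$. Then
$$\beta_L^{r,s}=\operatorname{rk}_L(r,s)-\operatorname{rank}\partial_1|_{K(r)}.\tag{2.2}$$
Insert the edges in increasing order of $\kappa$. An edge raises the rank exactly when it is not frozen by the earlier ones. Since chains are finite sums, Mecke's formula and monotone convergence give
$$L^{-N}\mathbb E\operatorname{rk}_L(r,s)\to\frac{\lambda^2}2\int_0^r\!\!\int_{\|z\|\le t}(1-\varphi(t,s;z))\,dz\,dt.$$
The limit is Lipschitz in $r$ and in $s$, because one edge or triangle changes the rank by at most one. Inclusion–exclusion gives both claims. ∎

**Lemma 2.2.** *Fix a finite complex, possibly with additional relations in $\mathcal R$. Give each edge $e$ an independent Poisson number of pins with mean $\theta_e$, and call $e$ pinned if it receives at least one.*

(i) *$\partial_e\mathbb EH=-\mathbb P(e\text{ is not frozen})$, and $\mathbb EH$ is convex and supermodular in $\theta$.*

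(ii) *If $m$ edges have $\theta_e\ge\theta_0$, the sum of $\partial_e\mathbb P(A)$ over these edges is at most $\sqrt{m/\theta_0}$, for any event $A$.*

*Proof.* The first formula is the Poisson derivative formula. Differentiating again, $\partial_e\partial_f\mathbb EH$ is the probability that $e$ and $f$ are nonzero and proportional in $C_1/\mathcal R$. This is an equivalence relation on the unfrozen edges. So the Hessian is positive semidefinite and has nonnegative entries.

The sum in (ii) is the covariance of $\mathbf 1_A$ with $\sum_eN_e/\theta_e$, where $N_e$ is the number of pins on $e$. Apply the Cauchy–Schwarz inequality, as in [6]. ∎

### 2.2. The critical window

We consider $s$ such that $c=c_N\lambda s^{N+2}$ lies in $[c_1,c_2]$, and write $[s_1,s_2]$ for this range. The constant $c_N$ is defined by (3.1). The absolute constants $c_1,c_2,v_0$ are chosen in Lemma 3.1. We take
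$$r\in I=\big[s_1e^{-(v_0+1)/N},\,s_1e^{-v_0/N}\big].$$
An edge is *active* if its length lies in $[s_1e^{-(v_0+3)/N},\,s_1e^{-(v_0+2)/N}]$.

Until Section 5 we divide all lengths by $s$. As $\lambda\to\infty$ we have $s\to0$, and the intensity becomes $\lambda'=\lambda s^N\asymp s^{-2}$. A pair at distance $\rho$ is an edge with probability $s(1-\rho)_+$. Given the graph, edges are pinned independently with probability
$$p=\frac{(r/s-\rho)_+}{1-\rho}=1-e^{-\theta}.$$
We realize this by Poisson pins of rate $\theta$.

Active edges have $\theta\ge\theta_0$ for some $\theta_0=\theta_0(N)>0$. For $N$ large, $r/s\ge0.9$ and active lengths exceed $3/4$. An active edge belongs to the unit cell containing its midpoint. The mean number of active edges in a cell is $n\asymp s^{-3}$.

**Definition 2.3.** A *system* is this model in a cube $\Lambda=[0,L)^N$, with $L$ a power of two, together with two further data.

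- A *field* $h$, which is a function on the unit cells with $\|h\|_\infty\le\theta_0/8$. It is added to the pin rates of the active edges.
- A *boundary condition*, which is a random subspace added to $\mathcal R$. It involves only edges with both ends within distance $1$ of $\partial\Lambda$. It is a function of the geometric graph on the points in that layer and of independent randomness.

The boundary condition is *free* if the subspace is zero. We write $\langle\cdot\rangle$ for averages over $\Lambda$. From Section 3.2 on, $C$ denotes constants depending only on $N$. All estimates are uniform in $(r,s)\in I\times[s_1,s_2]$.

## 3. The two local phases

Limits in this section are taken along arbitrary sequences of systems with $\lambda\to\infty$, $L\to\infty$ and $\|h\|_\infty\to0$. We pass to subsequences along which $c$ and $r/s$ converge.

### 3.1. The tree approximation

An edge has *type* $v$ if its length is $e^{-v/N}$. Its *degree* is the number of triangles containing it. Explore the complex from an edge by moving through triangles. The apexes over an edge form a Poisson process of bounded total mass, and any two further specified vertices are adjacent with probability $O(s)$. Hence the exploration converges to a Galton–Watson tree of edges and triangles.

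We compute its offspring law. Over an edge of length $\rho$, an apex at distances $\rho_1,\rho_2$ from the ends has volume element
$$|S^{N-2}|\,(2A/\rho)^{N-3}\,\frac{\rho_1\rho_2}{\rho}\,d\rho_1\,d\rho_2,$$
where $A$ is the area of the triangle. We have $A\le\frac{\sqrt3}4(\rho\rho_1\rho_2)^{2/3}$, with equality for equilateral triangles. Also $1-e^{-v/N}\le v/N$. So the types of the other two edges have intensity
$$k(v,v_1,v_2)=c\,e^{v/3}m(v_1)m(v_2)J_N(v,v_1,v_2),\qquad m(v)=\tfrac49ve^{-2v/3},\tag{3.1}$$
where $0\le J_N\le1$ and $J_N\to1$ locally uniformly as $N\to\infty$.

Edge types have intensity asymptotic to $Z\mu$, where $Z$ is a normalizing factor and
$$\mu(dv)=\tfrac49N(1-e^{-v/N})e^{-v}\,dv.$$
The measure $\mu k$ is symmetric in its three variables.

Let $g(v,j)$ be bounded and supported on active types. We perturb the model by adding $tg(v,j)$ to the pin rate of each edge of type $v$ and degree $j$. For $\alpha\colon(0,\infty)\to[0,1]$ put
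$$Y(v)=\iint k(v,v_1,v_2)\,\alpha(v_1)\alpha(v_2)\,dv_1dv_2,\qquad P_j(v)=e^{-\theta-\bar Y}\frac{(\bar Y-Y)^j}{j!},$$
where $\bar Y$ is the value of $Y$ at $\alpha\equiv1$. Writing $\alpha_i=\alpha(v_i)$, define
$$T_t\alpha=1-\sum_jP_j\,e^{-tg(\cdot,j+1)},$$
$$\mathcal B_t(\alpha)=\int\sum_jP_j\,e^{-tg(\cdot,j)}\,d\mu-\frac13\int\mu k\,\big(1-3\alpha_1\alpha_2+2\alpha\,\alpha_1\alpha_2\big).$$
The derivative of $\mathcal B_t$ in a direction $\delta$ is $2\int\mu k\,(T_t\alpha-\alpha)\,\alpha_1\delta_2$. So it vanishes at fixed points of $T_t$.

The map $T_0$ is monotone. Let $\alpha^-\le\alpha^+$ be its least and greatest fixed points. Let $Y^\pm,P_j^\pm$ be the associated functions, and put
$$D^\pm(g)=\int\sum_jg(\cdot,j)P_j^\pm\,d\mu.$$

**Lemma 3.1.** *One can choose $c_1<c_2$, then $v_0$, then $N_0$, so that the following holds for $N\ge N_0$ and $c\in[c_1,c_2]$.*

(i) *The functions $\alpha^\pm$ depend continuously on the parameters, and $Y^-<Y^+$ everywhere.*

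(ii) *$\mathcal B_0(\alpha^-)>\mathcal B_0(\alpha^+)$ for $c$ near $c_1$, and the reverse inequality holds for $c$ near $c_2$.*

(iii) *As $t\to0$, every fixed point $\alpha$ of $T_t$ satisfies*
$$\mathcal B_t(\alpha)\le\max_\pm\big\{\mathcal B_0(\alpha^\pm)-tD^\pm(g)\big\}+O(t^2).$$

*Proof.* We first treat the limit $N=v_0=\infty$ with $t=0$. The map is then $T_\infty\alpha=1-\exp(-ce^{v/3}x^2)$, where $x=\int m\alpha$. Its fixed points correspond to the roots of
$$x=G(cx^2),\qquad G(y)=\int m(v)\big(1-e^{-ye^{v/3}}\big)\,dv.$$
At a root, $\mathcal B$ equals a function $b(x)$ with $b'(x)=2cx\,(G(cx^2)-x)$.

The integrand of $G(e^\tau)$ is log-concave in $(\tau,v)$. By Prékopa's theorem, $\log G(e^\tau)$ is concave. It is analytic and its slope goes from $1$ to $0$, so the slope is strictly decreasing. Nonzero roots solve $\log c=\tau-2\log G(e^\tau)$, where $e^\tau=cx^2$.

Hence there is $c_0$ such that for $c>c_0$ there are exactly three roots $0<x_1<x_2$. The slope of $x\mapsto G(cx^2)$ is below $1$ at $0$ and $x_2$, and above $1$ at $x_1$. Consequently $b(x_1)<\min\{b(0),b(x_2)\}$. The difference $b(x_2)-b(0)$ is negative for $c$ close to $c_0$ and positive for large $c$. Choose $c_0<c_1<c_2$ accordingly.

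Now use the norm $\|\delta\|=\sup_ve^{-v/2}|\delta(v)|$. We have $\int m\,e^{v/2}<\infty$, $e^{v/3-v/2}\to0$, and $p(v)=0$ for $v\le v_0$. By (3.1) and dominated convergence, $T_0$ and its derivative are therefore uniformly close to those of $T_\infty$ on $\{0\le\alpha\le1\}$ when $v_0$ and $N$ are large. Likewise $\mathcal B_0$ is close to its limit and has bounded second derivative. The perturbation by $t$ changes all of these by $O(t)$.

So each fixed point of $T_t$ lies near one of the three fixed points of $T_\infty$. For small $\delta>0$, the sets $\{\int m\alpha\le\delta\}$ and $\{\int m\alpha\ge x_2-\delta\}$ are invariant under $T_0$. Thus $\alpha^-$ and $\alpha^+$ lie near the first and the third. This gives (ii).

At those two points $DT_\infty$ has rank at most one and $\mathrm{Id}-DT_\infty$ is invertible. Hence $\alpha^\pm$ is continuous in the parameters, and a nearby fixed point of $T_t$ is within $O(t)$ of $\alpha^\pm$. Stationarity of $\mathcal B_0$ then gives (iii). Near the middle fixed point, (iii) follows from $b(x_1)<\min\{b(0),b(x_2)\}$.

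Finally, $\alpha^+>\alpha^-$ on a set of lengths above $1/2$ of positive measure. Two nearly equal such lengths form a triangle with any length in $(0,1)$. So $Y^+>Y^-$. ∎

### 3.2. The rank

Fix a depth $R$. Call an edge *surely frozen* if it is frozen by the pins and triangles within $R$ steps of it. Call it *possibly frozen* if it is frozen once the edges at $R$ steps are pinned as well. Away from $\partial\Lambda$,
$$\text{surely frozen}\ \Rightarrow\ \text{frozen}\ \Rightarrow\ \text{possibly frozen}.$$
An edge that is possibly but not surely frozen is *undecided*.

On a tree both properties follow the same recursion. An edge is frozen if it is pinned, or if the other two edges of some child triangle are frozen in their own subtrees. As $R\to\infty$, the two probabilities tend to $\alpha^-$ and $\alpha^+$.

**Lemma 3.2.** *If $D^+(g)=D^-(g)$, then*
$$Z^{-1}\,\mathbb E\sum_eg(v_e,\deg e)\,\mathbf 1\{e\text{ is not frozen}\}$$
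*converges to this common value. For general $g$ it converges to $D^-(g)$ if $c$ is near $c_1$, and to $D^+(g)$ if $c$ is near $c_2$.*

*Proof.* Let $H_t$ be the value of $H$ in the perturbed model. We claim that
$$\limsup Z^{-1}\mathbb EH_t\le\sup_{\alpha=T_t\alpha}\mathcal B_t(\alpha),\qquad\liminf Z^{-1}\mathbb EH_0\ge\max_\pm\mathcal B_0(\alpha^\pm).\tag{3.2}$$
By Lemma 2.2, the quantity in the statement is $-Z^{-1}\frac d{dt}\mathbb EH_t$ at $t=0$, and $\mathbb EH_t$ is convex. So (3.2) and Lemma 3.1 imply the lemma. The boundary condition changes $\mathbb EH_t$ by $o(Z)$ and can be ignored.

*Upper bound.* Let $A$ be the matrix whose rows are the boundaries of triangles, restricted to unpinned edges. Then
$$H_t=\dim\ker A\le\operatorname{tr}\,\varepsilon(\varepsilon+A^{\mathsf T}A)^{-1}.$$
A diagonal entry increases when rows are deleted, so we may keep only the rows within $R$ steps of the given edge. On a tree, the Schur complement formula computes the entry recursively. A pinned edge has $x=0$, and otherwise
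$$x=\Big(1+\sum_{\text{child triangles}}\frac1{\varepsilon+x_1+x_2}\Big)^{-1}.$$
Start from $x=1$ at depth $R$, let $R\to\infty$, and then let $\varepsilon\downarrow0$. Both limits are decreasing. They give variables that satisfy the recursion with $\varepsilon=0$. The probability $\alpha(v)$ that a non-root edge of type $v$ has $x=0$ is a fixed point of $T_t$.

Suppose that the root has $x>0$. For a triangle at the root, let $x_0$ be the root's value with that triangle omitted. The recursion gives
$$1-x=\sum_{\text{triangles}}\frac{x_0}{x_0+x_1+x_2}.$$
A given triangle contributes exactly when $x_0>0$ and $x_1+x_2>0$. By Mecke's formula and the symmetry of $\mu k$,
$$\int\mathbb E[1-x;\,x>0]\,d\mu=\frac13\int\mu k\;\mathbb P(\text{at least two of }x_0,x_1,x_2\text{ are positive}).$$
Hence $\int\mathbb Ex\,d\mu=\mathcal B_t(\alpha)$.

*Lower bound.* Let $S$ be the set of surely frozen edges, or the set of possibly frozen edges. Pinning all of $S$ shows that
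$$H_0\ge\#\{\text{edges outside }S\}-\#\{\text{triangles with an edge outside }S\}.$$
As $R\to\infty$, a triangle lies inside $S$ exactly when at least two of its edges are frozen in their own subtrees. So the right side, divided by $Z$, tends in mean to $\mathcal B_0(\alpha^\pm)$. ∎

### 3.3. Purity of unit cells

Let $f^\pm$ be the $\mu$-average of $\alpha^\pm$ over active types. For a cell $z$ define
$$U(z)=\frac{n^{-1}\#\{\text{frozen active edges in }z\}-f^-}{f^+-f^-},\qquad u(z)=\min\{1,\max\{0,U(z)\}\}.$$
Translations of cells are taken modulo $L$.

**Proposition 3.3.** *For every $\delta>0$ there is $R$ such that the following holds when $\lambda$ and $L$ are large and $\|h\|_\infty$ is small.*

(i) *$|U-u|\le\zeta$, where $\mathbb E\zeta(z)^2\le C$. On cells farther than $R+3$ from $\partial\Lambda$, the field $\zeta$ is $CR$-dependent and $\mathbb E\zeta(z)\le\delta$.*

(ii) *$\mathbb E\langle\min\{u,1-u\}\rangle\le\delta$, and $\mathbb E\langle|u-u(\cdot+d)|\rangle\le\delta$ for $\|d\|_\infty\le1$.*

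*Proof.* Below, $o(1)$ refers to the limit of this section followed by $R\to\infty$.

The trees at two random edges are asymptotically independent. So a cell contains $(f^-+o(1))n$ surely frozen and $(f^++o(1))n$ possibly frozen active edges, in $L^2$. Define $U^-$ and $U^+$ like $U$ from these two counts, and take $\zeta=(U^+-1)_++(-U^-)_+$. Near the boundary, bound $|U-u|$ by using the total number of edges in the cell. This proves (i).

For (ii), it suffices to show that all but a fraction $o(1)$ of the pairs of undecided active edges at bounded distance have the same status. We use Mecke's formula. We plant finitely many points at independent positions with bounded densities, around a uniform location in $\Lambda$. Two facts are used.

**(P1)** Planting one more point or edge, without marking it, changes the law by $o(1)$ in total variation. Indeed, the likelihood ratio is a concentrated count divided by its mean.

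**(P2)** Given the positions, an event that does not mention certain planted points is asymptotically independent of the depth-$R$ trees, including pins, at the pairs containing those points. To see this, plant many copies of those points. Their trees are asymptotically independent, so (P1) and Chebyshev's inequality apply.

*Step 1: two paths with the same ends.* Plant $a,b$ at an active distance. Plant $y_1,y_2$ with density proportional to the intensity of apexes over $ab$. Let $A$ be the event that $a$ and $b$ have no common neighbor.

Insert the two edges $ay_i$ and $y_ib$. Let $R_i$ be the indicator that the path $a\,y_i\,b$ is then not in $\mathcal R$. Let $S_i$ indicate that these two edges are not both possibly frozen. Let $T_i$ indicate that both are possibly frozen but not both are surely frozen.

On disjoint trees, an edge that is not possibly frozen carries a locally supported cochain which annihilates $\mathcal R$ and vanishes on the other edge. Hence, with probability $1-o(1)$,
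$$R_i=S_i+W_i,\qquad 0\le W_i\le T_i.$$
The means of $S_i$ and $T_i$ tend to $\bar S=1-Y^+/\bar Y$ and $\bar T=(Y^+-Y^-)/\bar Y$.

An unpinned edge $ab$ whose only apex is $y_1$ is unfrozen exactly when $R_1=1$. If its apexes are $y_1,y_2$, it can be unfrozen only when $R_1R_2=1$. Put $\pi_j=e^{-\theta-\bar Y}\bar Y^j/j!$. On active types take
$$g(\cdot,2)=\frac1{\pi_2},\qquad g(\cdot,1)=-\frac{2\bar S+\bar T}{\pi_1},$$
and let $g=0$ otherwise. Both $D^\pm(g)$ equal $-\int\bar S(\bar S+\bar T)\,d\mu$, the integral being over active types. Lemma 3.2 gives
$$\int\mathbb E\big[R_1R_2-(2\bar S+\bar T)R_1+\bar S(\bar S+\bar T)\,\big|\,A\big]\,d\mu\ge-o(1).$$
By (P2), the integrand equals $-\mathbb E[W_1(T_2-W_2)\mid A]+o(1)$. Since $W_1(T_2-W_2)\ge0$, we obtain
$$\mathbb P(A,\ T_1=T_2=1,\ R_1\ne R_2)=o(1).\tag{3.3}$$

*Step 2: two edges at one vertex.* For a planted pair, define its status by inserting it as an edge. Say that two pairs *agree* if the probability that both are undecided and have different status is $o(1)$.

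Consider positions with $1/4\le\|a-y_i\|\le r/s$ and $\|y_1-y_2\|\le1/10$. There is a set of points $b$, of volume bounded below, at an active distance from $a$ and within $0.88$ of both $y_i$. For such $b$, the following event has probability bounded below: $A$ holds, and each $y_ib$ is pinned and lies in no triangle.

On this event, $R_i$ indicates that $ay_i$ is unfrozen, and $T_i$ indicates that $ay_i$ is undecided. The event involves only pairs containing $b$, so (P2) removes it from (3.3). Hence $ay_1$ and $ay_2$ agree.

*Step 3: chaining.* Take any two planted pairs with active lengths at bounded distance. Join them by a bounded chain of pairs, through newly planted points, such that consecutive pairs are related as in Step 2. This is possible because the annulus in Step 2 is connected. We arrange that every intermediate pair contains a new point.

By (P2) and $Y^-<Y^+$, all intermediate pairs are undecided with conditional probability bounded below. So the two end pairs agree.

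Finally, inserting one of the two edges can only help to freeze the other. By (P1) it changes that probability by $o(1)$, so it changes the status with probability $o(1)$. The agreement therefore holds for actual edges. ∎

## 4. Absence of mixtures

Proposition 3.3 still allows large domains of both phases. This section excludes them at a fixed intensity.

**Theorem 4.1.** *If $\lambda$ is large, then the infinite-volume model satisfies $\mathbb EU(0)\notin(1/3,2/3)$ for all $(r,s)\in I\times[s_1,s_2]$.*

### 4.1. Levels and blocks

For a system, let $z_e$ be the cell of $e$ and define
$$\Psi(h)=\frac1{f^+-f^-}\Big(\frac{H+\sum_{e\text{ active}}h(z_e)}{nL^N}-f^-\langle h\rangle\Big),\qquad F(h)=\mathbb E\Psi(h).$$
By Lemma 2.2, $F$ is convex and supermodular. Its derivative in a direction $g$ is $\langle g\,\mathbb EU\rangle$.

Let $F_0$ denote $F$ for the free boundary condition. Changing relations supported on a set of edges changes $H$ by at most the size of that set. Hence
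$$|F(g)-F_0(g)|\le C/L,\qquad|F_0(g(\cdot+d))-F_0(g)|\le C/L.\tag{4.1}$$
The *excess* of a system is
$$\mathcal E=F(0)-F(h)+\langle h\,\mathbb EU\rangle\ge0.$$
An *ensemble of level $\eta$* is a randomly chosen system with deterministic side $L\ge1/\eta$, with $\|h\|_\infty\le\eta^{9/10}$, and with mean excess at most $\eta$. It is then also an ensemble of every larger level.

*Restriction.* Let $D$ be a dyadic subcube of side $L'$. Condition on the points outside $D$ and on the marks of the pairs outside $D$. What remains is a system in $D$, whose boundary condition consists of the relations induced from outside. Its function $u$ agrees with the original one except in boundary cells.

Both $F$ and its derivative are additive over subcubes up to $C/L'$. So if $D$ is chosen uniformly in an ensemble of level $\eta$, the restricted system has mean excess at most $\eta+C/L'$.

*Blocks.* For a dyadic block $Q$ of side $w$, let $u_Q$ be the average of $u$ over $Q$. Put
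$$\psi(Q)=\min\{u_Q,1-u_Q\},\qquad\chi(Q)=\mathbf 1\{u_Q>1/2\}.$$
The block is *impure* if $\psi(Q)>1/4$. Two blocks are *split* if both are pure and their labels $\chi$ differ.

Let $\sigma(w,\ell,\eta)$ be the supremum of the expected fraction of $w$-blocks $Q$ for which $Q$ and $Q+d$ are split. The supremum is over ensembles of level $\eta$ and over $d\in w\mathbf Z^N$ with $\|d\|_\infty\le\ell$.

**Definition 4.2.** Property $\mathbf H(w,\eta,V,q)$ holds if $\sigma(w,w,\eta)\le18q$ and, in every ensemble of level $\eta$, the $w$-blocks satisfy $\mathbb E\langle\psi\rangle\le V$ and the expected fraction of impure blocks is at most $q$.

### 4.2. Decoupling a pattern from the disorder

The tangent inequality for $F$ applies to deterministic directions. We need it for directions that depend on the realization. Put
$$\delta_1=\big(L^{N/2}w^{-N}s^{3/2}\big)^{1/3},\qquad\delta_2=s\,w^{-N/2}\log^6(L/s).$$

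**Lemma 4.3.** *Let $g$ be a function of the realization of a system, with values in a fixed set of at most $4^{(L/w)^N}$ fields. Suppose $\|g\|_\infty,\|h\|_\infty\le A\le\theta_0/8$ and $\delta_1\le1$. Then*
$$\mathbb EF_0(g)\ge F_0(0)+\mathbb E\langle Ug\rangle-\mathcal E-C\big(1/L+A\delta_1+\delta_2\big).$$

*Proof.* Put $\gamma=(g-h)/(2A)$, $S=(L/w)^N$ and $\mathsf m=nL^N$. Condition on the complex, the boundary condition and the pins on inactive edges.

For $\tau\le2A$, split the pins on each active edge into a core of rate $\theta+h-\tau$ and a layer of rate $\tau$. Choose the cores nested. For $\|k\|_\infty\le\tau$, let $G_\tau(k)$ be the conditional mean of $\Psi(h+k)$ given the core, with a fresh layer of rate $\tau+k$. By Lemma 2.2, $G_\tau$ is convex. Its gradient at $0$ is $\mathbb E[U\mid\text{core}]$. Set
$$\Delta_\tau=\frac{G_\tau(\tau\gamma)-G_\tau(0)}{\tau}.$$

Let $\tau_0$ be the largest number $2^{-j}\cdot2A$, $j\ge0$, not exceeding $\delta_1/\sqrt{\mathsf m}$. By Lemma 2.2(ii), the layer of rate $\tau_0$ changes the status of a given edge with probability of order at most $\delta_1$. With convexity, this gives
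$$\mathbb E\Delta_{\tau_0}\ge\mathbb E\langle U\gamma\rangle-C\delta_1.$$

Next, $G_{2\tau}$ is the average of $G_\tau$ over the pins that lie between the two cores. Their mean number is of order $\tau\mathsf m$, and each changes $G_\tau$ by at most $C/\mathsf m$. We apply the Bernstein inequality for Poisson functionals with bounded increments [18], with a union bound over the possible $\gamma$. Together with the convexity of $G_{2\tau}$, it yields
$$\mathbb E\Delta_{2\tau}\ge\mathbb E\Delta_\tau-C\Big(\sqrt{\frac S{\tau\mathsf m}}+\frac S{\tau\mathsf m}\Big).$$
Since $S/\sqrt{\mathsf m}\asymp\delta_1^3$, these errors sum over dyadic $\tau\ge\tau_0$ to at most $C\delta_1$. At $\tau=2A$ we obtain
$$\mathbb EG_{2A}(g-h)\ge F(h)+\mathbb E\langle U(g-h)\rangle-CA\delta_1.\tag{4.2}$$

It remains to replace $G_{2A}(g-h)$ by $F_0(g)$. By Jensen's inequality and the bound behind (4.1), it suffices to show that, for the free boundary condition,
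$$\mathbb E\max_g|\Psi(g)-F_0(g)|\le C\delta_2.$$

Divide $\Lambda$ into boxes of volume of order $1/\lambda'$, and order them. Give each box an independent variable. It contains the points of the box and the marks of their pairs with points in the same or later boxes.

Outside an event whose probability is smaller than any power of $s/L$, the points of each box meet at most $T=s^{-1}\log^6(L/s)$ edges and triangles. Consider two such configurations that differ in $j$ boxes. Deleting the points of these boxes from both shows that their values of $\Psi(g)$ differ by at most $CjT/\mathsf m$.

Extend $\Psi(g)$ from these configurations with the same Lipschitz constant. The bounded differences inequality and a union bound give an expected maximum of at most
$$C\,T\sqrt{\lambda'L^NS}\,/\,\mathsf m\le C\delta_2.$$
The exceptional event is negligible. Finally, $F(h)-\langle h\,\mathbb EU\rangle=F(0)-\mathcal E$, and the lemma follows from (4.2) and (4.1). ∎

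### 4.3. Amplification

Fix $\epsilon=2^{-N-35}9^{-30}$. Let $\zeta_Q$ be the average over $Q$ of the field in Proposition 3.3(i). Levels are always assumed small enough for that proposition to apply.

**Lemma 4.4.** *There is $c_*=c_*(N)>0$ with the following property. Suppose $\mathbf H(w,\eta,V,q)$ holds with $V,q\le c_*$. Let $\ell\ge w$ and $\eta'=c_*\eta\,(w/\ell)^{21/20}$. Assume that*

(a) *$w\eta\le c_*q$ and $\eta^{1/10}\le c_*q$;*

(b) *$\delta_1\le c_*\eta'^{1/10}$ and $\delta_2\le\eta'$ whenever $L\le2/\eta'$;*

(c) *$\mathbb E\langle(\zeta_Q-2V)_+\rangle\le\epsilon Vq$ in all ensembles of level $\eta$.*

*Then $\sigma(w,\ell,\eta')\le\epsilon q$.*

*Proof.* We choose constants $C_2$, $C_1$, $K$, $M$ and $c_*$ in this order. The constant $C_2$ is fixed below. Put $C_1=310C_2/\epsilon$, take an integer $K\ge C_1^{20}$, and put $\sqrt M=\lceil306K/\epsilon\rceil$. Then take $c_*$ small.

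Let $\ell_1=K^jw$, $\eta_2=\eta(C_1K)^{-j}$ and $\eta_1=\eta_2/(C_1K)$. We prove by induction on $j$ that
$$\sigma(w,K\ell_1,\eta_1)\le\epsilon\Sigma,\qquad\Sigma:=\max\{\sigma(w,\ell_1,\eta_2),\,q\}.\tag{4.3}$$
Initially $\Sigma\le18q$, and afterwards $\Sigma=q$. So $\max\{2,\lceil\log_K(\ell/w)\rceil\}$ rounds prove the lemma. All levels that occur are at least $\eta'$.

Fix $d$ with $\|d\|_\infty\le K\ell_1$, and write it as a sum of $K$ steps of size at most $\ell_1$. If $|u_Q-u_{Q+d}|>1/4$, then some step is split or some block along the way is impure. So in every ensemble of level $\eta_2$,
$$\mathbb E\big\langle\mathbf 1\{|u_Q-u_{Q+d}|>1/4\}\big\rangle\le3K\Sigma.\tag{4.4}$$

Take an ensemble of level $\eta_1$ and restrict it to side $L\in[1/\eta_1,2/\eta_1]$. The mean excess becomes at most $C\eta_1$, so the restricted ensemble has level $\eta_2$. By (a), the split fraction at displacement $d$ changes by at most $CK\ell_1/L\le\epsilon q/2$. Call the new fraction $\sigma$. We may assume $\sigma\ge\epsilon q/2$, and we must show that $\sigma\le\epsilon\Sigma/2$.

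*Step 1: superposition.* Take $M$ independent realizations of the restricted ensemble. Shift each cyclically by an independent uniform vector in $w\mathbf Z^N$. Let $\chi_i$ be the labels of copy $i$, and let $\mathcal P_i$ be its set of blocks $Q$ that are split from $Q+d$. Define
$$W=\sum_i\big(\mathbf 1_{\mathcal P_i}+\mathbf 1_{\mathcal P_i+d}\big),\qquad a=\frac{C_2\eta_1}\sigma,\qquad g_i=aW(2\chi_i-1).$$
Then $W\le2M$ and $\mathbb E\langle W\rangle=2M\sigma$. By (a), $\|g_i\|_\infty\le\eta_2^{9/10}$.

Sort the labels at each block as $\chi_{(1)}\ge\dots\ge\chi_{(M)}$, and put $g_{(k)}=aW(2\chi_{(k)}-1)$. Sorting can be carried out by repeatedly replacing two fields by their maximum and minimum. So supermodularity gives
$$\sum_kF_0(g_{(k)})\ge\sum_iF_0(g_i).\tag{4.5}$$

*Step 2: comparison.* Given the other copies and the shift, $g_i$ is determined by $\chi_i$ and $\mathcal P_i$. So Lemma 4.3 applies to it, and by (b) and (4.1) the total error is at most $C\eta_1$. Since $u_Q(2\chi-1)=\chi-|u_Q-\chi|$,
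$$\mathbb EF_0(g_i)-F_0(0)\ge a\,\mathbb E\langle W(\chi_i-\psi_i-\zeta_{i,Q})\rangle-C\eta_1.$$
The blocks that copy $i$ contributes to $W$ are pure in that copy. The other contributions are independent of copy $i$. Together with (c), this gives
$$\mathbb E\langle W\psi_i\rangle\le\frac\sigma2+2MV\sigma,\qquad\mathbb E\langle W\zeta_{i,Q}\rangle\le8MV\sigma.$$

For each $k$, consider a fresh system with free boundary and field $g_{(k)}$. Write $u^{(k)}$ for its observable, $\mathcal E_k$ for its excess, and $m_k(Q)=|u^{(k)}_Q-\chi_{(k)}(Q)|$. The definition of the excess and (c) give
$$\mathbb EF_0(g_{(k)})-F_0(0)\le a\,\mathbb E\langle W(\chi_{(k)}-m_k)\rangle+8aMV\sigma-\mathbb E\mathcal E_k.$$
Insert both estimates into (4.5), and use $\sum_k\chi_{(k)}=\sum_i\chi_i$. With $C_2=32C$ and $18MV\le1/32$, we get
$$\sum_k\mathbb E\mathcal E_k+a\sum_k\mathbb E\langle Wm_k\rangle\le\frac9{16}\,aM\sigma.\tag{4.6}$$

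*Step 3: counting.* Let $\rho_j=\langle\chi_j\rangle$. Choose a set $\mathcal I$ of $11\sqrt M$ indices which contains all $k$ with $|k-\sum_j\rho_j|\le5\sqrt M$. Call $(i,Q)$ *clean* if the following three conditions hold:

- $Q\in\mathcal P_i$;
- $\chi_j(Q)=\chi_j(Q+d)$ for all $j\ne i$;
- the index $k(i,Q)=1+\sum_{j\ne i}\chi_j(Q)$ lies in $\mathcal I$.

Given the first condition, the second fails with probability at most $M(\sigma+2q)\le1/64$, by (4.4). Given the unshifted copies, the $\chi_j(Q)$ are independent Bernoulli variables with means $\rho_j$. So the third fails with probability at most $1/64$, by Chebyshev's inequality. The expected number of clean pairs per block is therefore at least $\frac{31}{32}M\sigma$.

For a clean pair and $k=k(i,Q)$, we have $\chi_{(k)}(Q)\ne\chi_{(k)}(Q+d)$. Hence either $|u_Q^{(k)}-u_{Q+d}^{(k)}|>1/4$, or $m_k(Q)+m_k(Q+d)\ge3/4$. By (4.6), the second case accounts for at most $\frac34M\sigma$ pairs per block. The first thus accounts for at least $\frac7{32}M\sigma$. Each block belongs to at most one clean pair.

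Now choose $k$ uniformly from $\mathcal I$. This defines an ensemble. By (4.6), its mean excess is at most $C_2\sqrt M\,\eta_1\le\eta_2$, so it has level $\eta_2$. In this ensemble the left side of (4.4) is at least $\sqrt M\sigma/51$. Hence
$$\sigma\le\frac{153K\Sigma}{\sqrt M}\le\frac{\epsilon\Sigma}2.$$
This proves (4.3). ∎

### 4.4. Localization

For a block $B$ of side larger than $w$, let $x_w(B)$ be the average of $\psi$ over its $w$-blocks. The next lemma shows that impurity on a small scale rarely clusters.

**Lemma 4.5.** *Suppose $\mathbf H(w,w^{-11/10},V,q)$ holds and $w\ge\lambda'$. Let $w'\ge w^4$. In an ensemble of level $w'^{-11/10}$, the expected fraction of $w'$-blocks $B$ with $x_w(B)>3V$ is at most $CV^{-2}w^{-1/10}$.*

*Proof.* Discard the blocks $B$ that touch $\partial\Lambda$. Their fraction is at most $Cw'^{-1/10}$. Divide the others into subcubes $D$ of side $L'\asymp w^{6/5}$, and let $\mathcal F_D$ be generated by the choice of the system and the configuration outside $D$.

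The restricted systems have mean excess at most $C/L'$. By Markov's inequality, all but a fraction $Cw^{-1/10}$ of them have excess at most $w^{-11/10}$, and $\mathbf H$ applies to those. Therefore
$$\mathbb E[x_w(D)\mid\mathcal F_D]\le V+r_D,\tag{4.7}$$
where $r_D\ge0$ has average expectation at most $Cw^{-1/10}$.

Each $u(z)$ lies in $[0,1]$ and increases when a point is added in $B$. Let $\nabla_y$ denote the effect of adding a point $y$ with fresh marks. The Efron–Stein inequality, applied to small boxes in $D$, gives
$$\mathbb E\operatorname{Var}(u(z)\mid\mathcal F_D)\le\lambda'\int_D\mathbb E\nabla_yu(z)\,dy.$$
The same integral over $B$ is the covariance of $u(z)$ with the number of points in $B$. It is therefore at most $\sqrt{\lambda'|B|}$.

Put $\phi=(x_w(B)-2V)_+$, which is $1$-Lipschitz in the average of $|u-u'|$ over $B$. Averaging over $D\subset B$, we find that $\mathbb E|\phi-\mathbb E[\phi\mid\mathcal F_D]|$ is at most
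$$C\big(\lambda'^{1/2}L'^Nw'^{-N/2}\big)^{1/2}\le Cw^{-1/10}.$$
With (4.7), averaging $\mathbb E[x_w(D)\phi]$ over $D$ and $B$ gives
$$\mathbb E\langle(x_w(B)-V)\phi\rangle\le Cw^{-1/10}.$$
The quantity inside is nonnegative, and it is at least $2V^2$ when $x_w(B)>3V$. ∎

### 4.5. Proof of Theorem 4.1

We first record how to change scale. Suppose that $\mathbf H(w,\eta,V,q)$ holds and that $\sigma(w,w',\eta')\le\epsilon q$, where $\eta'\le\eta$.

For a $w'$-block $B$, let $i(B)$ be the fraction of its $w$-blocks that are impure. Let $t(B)$ be the fraction of its ordered pairs of $w$-blocks that are split. If a fraction $\rho$ of the $w$-blocks has label $1$, then
$$\min\{\rho,1-\rho\}\le2\rho(1-\rho)\le2i(B)+t(B).$$
Since $i(B)\le4x_w(B)$, at level $\eta'$ we get
$$\psi(B)\le x_w(B)+2i(B)+t(B)\le9x_w(B)+t(B),\qquad\mathbb E\langle t\rangle\le2^N\epsilon q.\tag{4.8}$$
If $B$ and $B+d$ are split, then at least a third of the pairs $(Q,Q+d)$ with $Q\subset B$ are split or contain an impure block. Hence
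$$\sigma(w',w',\eta')\le9q.\tag{4.9}$$
In particular, by Markov's inequality,
$$\mathbf H(w,\eta,\delta,\delta)\ \text{ implies }\ \mathbf H(w',\eta',C\delta,C\delta).\tag{4.10}$$

Let $w_0\asymp s^{-1/(2N)}$ be a power of two. Let $w_{j+1}$ be the least power of two above $w_j^{21/20}$, and put $\eta_j=w_j^{-11/10}$. Fix $j_0=j_0(N)$ such that $w_{j_0}\ge\lambda'$ for all large $\lambda$. We choose a small $\delta=\delta(N)$, then $R$, and then take $\lambda$ large.

*The first scale.* Apply Proposition 3.3 with $\delta^3$ in place of $\delta$. It gives $\mathbf H(1,\eta,\delta,\delta)$ and conditions (a) and (c) of Lemma 4.4, for a small $\eta$ independent of $\lambda$.

Take $\ell=w_0$. For large $\lambda$ we have $\eta'\ge\eta_0\ge s^{1/N}$. Thus $\delta_1\le Cs^{1/3}$ and $\delta_2\le Cs\log^6(1/s)$, and (b) holds. Lemma 4.4 and (4.10) give $\mathbf H(w_0,\eta_0,C\delta,C\delta)$.

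*The conditions at later scales.* Take $w=w_j$, $\eta=\eta_j$ and $\ell=w_{j+1}$. Then $\eta'\ge\eta_{j+1}\ge w^{-1.16}$. For $N\ge3$ and $L\le2/\eta'$,
$$\delta_1\le Cw^{-0.42},\qquad\delta_2\le Cw^{-3/2}\log^6w.$$
So (b) holds. By finite dependence, the left side of (c) is at most
$$\frac{CR^N}{Vw^N}+\frac{CR}w$$
when $V\ge\delta$. Since $w_j\ge w_0^{(21/20)^j}$, conditions (a) and (c) hold for all $j$ at once, provided that $V\ge\delta$, $q\ge2^{-j}\delta$ and $\lambda$ is large.

Using (4.10) a bounded number of times, we obtain $\mathbf H(w_j,\eta_j,\delta',\delta')$ for all $j\le j_0+29$, where $\delta'=C\delta$.

*The induction.* Put $q_j=2^{j_0+29-j}\delta'$ and $V=7\delta'$. We take $\delta$ so small that $V,q_{j_0}\le c_*$ and $3\cdot9^{30}V\le1/8$. We claim that $\mathbf H(w_j,\eta_j,V,q_j)$ holds for all $j\ge j_0$. It holds for $j\le j_0+29$.

Let $j\ge j_0+30$, and assume the claim at the earlier scales. Lemma 4.4 gives $\sigma(w_i,w_{i+1},\eta_{i+1})\le\epsilon q_i$ for $j_0\le i<j$.

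By (4.8), passing from $w_i$ to $w_{i+1}$ raises $\mathbb E\langle\psi\rangle$ by at most $3q_i$. Summing over $i\ge j_0+29$ shows that it stays below $V$. By (4.9), $\sigma(w_j,w_j,\eta_j)\le9q_{j-1}=18q_j$.

To bound the impure fraction, iterate (4.8) thirty times. For a $w_j$-block $B$,
$$\psi(B)\le9^{30}\Big(x_{w_{j-30}}(B)+\sum_{i=j-30}^{j-1}t_i(B)\Big),$$
where $t_i(B)$ is the average of $t$ over the $w_{i+1}$-blocks of $B$. So an impure $B$ has $x_{w_{j-30}}(B)>3V$ or $\sum_it_i(B)>9^{-30}/8$.

Since $(21/20)^{30}>4$, Lemma 4.5 applies to the first alternative. Markov's inequality applies to the second. The expected impure fraction is at most
$$CV^{-2}w_{j-30}^{-1/10}+8\cdot9^{30}\cdot2^N\epsilon\cdot2^{31}q_j\le\frac{q_j}2+\frac{q_j}2.$$
This proves the claim.

*Conclusion.* The system with $h=0$ and free boundary has zero excess, so it has level $\eta_j$ once $L\ge1/\eta_j$. Let $L\to\infty$. Since chains are finite, frozen edges converge to those of the infinite-volume model. In that model, a $w_j$-block is therefore impure with probability at most $q_j$, which tends to $0$.

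By the ergodic theorem, the block averages converge to $\mathbb Eu(0)$. Hence $\mathbb Eu(0)\notin(1/4,3/4)$. Finally, $|\mathbb EU(0)-\mathbb Eu(0)|\le\delta^3$ by Proposition 3.3(i). ∎

## 5. Proofs of the main theorems

We return to the original lengths, and fix $N\ge N_0$ and a large $\lambda$. Let $\mathcal A$ be the set of displacements of active length.

**Proposition 5.1.** *There are a nonincreasing function $s_*\colon I\to(s_1,s_2)$ and $c>0$ such that*
$$\int_{\mathcal A}\big(\varphi(r,s';z)-\varphi(r,s;z)\big)\,dz\ge c\qquad\text{whenever }s_1\le s<s_*(r)<s'\le s_2.$$

*Proof.* Let $a(r,s)$ be the infinite-volume value of $\mathbb EU(0)$. By Mecke's formula,
$$f^-+(f^+-f^-)\,a(r,s)=\frac{\int_{\mathcal A}(s-\|z\|)\big(p+(1-p)\varphi(r,s;z)\big)\,dz}{\int_{\mathcal A}(s-\|z\|)\,dz}.\tag{5.1}$$
Apart from $\varphi$, every term is continuous in $(r,s)$. The function $\varphi$ is nondecreasing in both variables. So a sufficiently small increase of $r$ and $s$ lowers $a$ by less than $1/4$. By Theorem 4.1, the set $\{a\ge2/3\}$ is therefore closed under increasing $r$ and $s$.

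Lemma 3.2, with $g$ the indicator of the active types, shows that $a<1/3$ for $s$ near $s_1$ and $a>2/3$ for $s$ near $s_2$. Put
$$s_*(r)=\inf\{s:a(r,s)\ge2/3\}.$$
This function is nonincreasing, and $a(r,\cdot)$ jumps by at least $1/3$ across $s_*(r)$. In (5.1), that jump can come only from $\varphi$. ∎

### 5.1. Proof of Theorem 1.2

By (2.1), on $I\times(s_1,s_2]$ the measure $\nu$ is the integral over $r$ of the Stieltjes measures of the functions
$$s\mapsto\frac{\lambda^2}2\int_{\|z\|\le r}\varphi(r,s;z)\,dz.$$
By Proposition 5.1, each of these measures has an atom of mass at least $\lambda^2c/2$ at $s_*(r)$. This gives the stated lower bound.

If $s_*$ were constant on an interval, a horizontal line would have positive mass, contrary to Lemma 2.1. So $s_*$ is strictly decreasing. Its graph has Lebesgue measure zero. ∎

### 5.2. Proof of Theorem 1.3

Fix $r\in I$. For a pair $e$ in the cube with displacement $z\in\mathcal A$, put $p_e=(r-\|z\|)/(s_1-\|z\|)$. Define
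$$Z_L=L^{-N/2}\sum_e\big(\mathbf 1\{\kappa(e)\le r\}-p_e\mathbf 1\{\kappa(e)\le s_1\}\big).$$
Given the points, the summands are independent, bounded and centered. So $Z_L$ is bounded in $L^4$.

Let $s\ge s_1$. Condition on the points, on all errors except that of $e$, and on $\kappa(e)\le s_1$. Then $K(s)$ is determined, and $e$ belongs to $K(r)$ with probability $p_e$. Its presence raises $\operatorname{rk}_L(r,s)$ by one, unless it is frozen by the other edges.

Put $Y_L=X_L(r,s)-X_L(r,s')$. The last term of (2.2) cancels in this difference. Mecke's formula gives
$$\mathbb E[Y_LZ_L]\to\frac{\lambda^2}2\int_{\mathcal A}(s_1-\|z\|)\,p_e(1-p_e)\big(\varphi(r,s';z)-\varphi(r,s;z)\big)\,dz.$$
By Proposition 5.1, the limit is at least some $c'>0$, uniformly in $s<s_*(r)<s'$.

Adding a point changes $\beta_L^{r,s}$ by at most the number of edges and triangles containing it. So $Y_L$ is bounded in $L^2$ by the Efron–Stein inequality, uniformly in $s,s'\le s_2$. For every $\varepsilon>0$, Hölder's inequality gives
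$$\mathbb E[Y_LZ_L]\le\varepsilon\|Z_L\|_1+\|Y_L\|_2\,\|Z_L\|_4\,\mathbb P(|Y_L|>\varepsilon)^{1/4}.$$
Choosing $\varepsilon$ small in terms of $c'$ proves the theorem. ∎

## 6. Conclusions

We have shown that a Poisson-based Vietoris–Rips filtration can undergo a first-order homological transition in the thermodynamic regime. The transition produces a singular part in the limiting diagram and rules out a continuous fluctuation field. Three problems remain.

1. Do the same conclusions hold for the noiseless Čech and Rips filtrations in high dimension? Our proof needs the independence of the pins given the complex, which fails without errors.
2. Do Theorems 1.2 and 1.3 hold for every $N\ge3$? Section 4 covers these dimensions. The missing input is a description of the fixed points of $T_0$ as in Lemma 3.1.
3. Do the results extend to higher degrees and to coefficients of positive characteristic? The field enters only through the upper bound in (3.2).
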